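\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A Short Proof of Convergence for the $k$-Cap Process\\ on Geometric Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-cap process on a directed graph, the $k$ vertices that receive the most edges from the active set become the next active set. The main theorem of Reid and Vempala states that on a Gaussian geometric random graph with length scale $\sigma=\Theta(k^{-1/d})$, a random initial set collapses into a ball of radius $O(\sigma\sqrt{\ln k/k})$ in polylogarithmically many steps. We give a short, self-contained proof. The divergence theorem shows that one cluster takes almost all the winners in the very first step, and a single inequality for the diameter does the rest. The proof also lowers the number of steps to $O(\ln\ln k)$ and requires fewer vertices.
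\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The $k$-cap, or $k$-winners-take-all, operation keeps the $k$ largest of its inputs and silences the others. It is a basic nonlinearity in models of neural computation~\cite{Maa00}. Iterating it on a directed graph gives a sequence of active sets $A_0,A_1,\dots$, where $A_{t+1}$ consists of the $k$ vertices with the most in-neighbors in $A_t$.

Reid and Vempala~\cite{RV23} studied this process on random graphs whose vertices are points in a cube and whose edge probabilities decay with distance. They found that activity which starts out spread over the whole cube ends up in one ball, far smaller than the length of a typical edge. Their analysis, the only one we know of, follows many clusters as they shrink and then eliminates all but one. This suggests two questions:
\begin{itemize}
\item At what time is the surviving cluster chosen?
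\item Can convergence be proved without following the other clusters?
\end{itemize}
We show that the choice is made in the first step. From then on, it is enough to track one number, the diameter of $A_t$.

\paragraph{Motivation from the Brain.}
In the assembly model~\cite{PVM+20}, vertices are neurons, edges are synapses, and the cap stands for inhibition. That model relies on synaptic plasticity to make activity settle. The theorem of~\cite{RV23} says that a preference for short connections is already enough to confine activity to a small group of neurons.

\subsection{Main Results}

\paragraph{Formal Definition of the Process.}
The model is that of~\cite{RV23}.

\begin{definition}[Gaussian geometric random graph]
The vertex set $V$ consists of $n$ independent uniform points of $[0,1]^d$. Given these points, the directed edges $(x,y)$ appear independently, with probabilities $g(x,y)=\exp(-\|x-y\|^2/(2\sigma^2))$.
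\end{definition}

\begin{definition}[$k$-cap process]
Let $A_0$ be a uniformly random $k$-subset of $V$. The \emph{input} $F_t(x)$ is the number of edges from $A_t$ to $x$. The set $A_{t+1}$ consists of the $k$ vertices of largest input, with ties broken uniformly at random.
\end{definition}

The graph is drawn once and used at every step. To break ties, we draw independent uniform labels $U_t(x)\in[0,1]$ and prefer the smaller label. We say that $x$ \emph{fires} at time $t$ if $x\in A_t$.

\paragraph{Convergence of the Process.}
Asymptotic notation refers to $k\to\infty$, and ``with high probability'' means with probability $1-o(1)$.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $\beta\ge 2+d/2$, and let $n=k^\beta$ and $\sigma=\Theta(k^{-1/d})$. There is a constant $C$ such that, with high probability, for every $t$ with $3\ln\ln k\le t\le\ln k$, the set $A_t$ is contained in a ball of radius $C\sigma\sqrt{\ln k/k}$.
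\end{theorem}

This contains the main theorem of~\cite{RV23} (Theorem~1.2 in the arXiv version), which gives a covering ball of this order at some time $t^*\le\ln^c k$ when $\beta\ge2+d$. That paper has separate theorems on arbitrarily late times, with a larger ball and exceptional vertices, and on a continuous process. We do not revisit those.

\paragraph{Parameter Range.}
The condition on $\beta$ cannot be weakened. A ball of the stated radius holds about $k^{\beta-1-d/2}(\ln k)^{d/2}$ vertices, which is $o(k)$ if $\beta<2+d/2$.

\paragraph{Organization.}
Section~\ref{sec:outline} states the two parts of the argument and relates them to earlier work. Section~\ref{sec:proof} contains the proofs. Two standard probability estimates are in Appendix~\ref{sec:prelim}.

\subsection{Analysis Outline}\label{sec:outline}

From now on we measure length in units of $\sigma$. The vertices then lie in a cube $Q$ of volume $|Q|=\Theta(k)$, and $g(x,y)=e^{-\|x-y\|^2/2}$. Write $B_r(p)$ for the closed ball of radius $r$ about $p$, and put
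\[
L=\ln\ln k,\qquad \ell=\frac{\ln k}{L},\qquad \eps=\sqrt{\frac{\ln k}{k}},\qquad D_t=\diam A_t .
\]
We assume that $k$ is large. Constants, including $C$, may change from line to line and may depend on $d$, $\beta$ and the constants in $\sigma=\Theta(k^{-1/d})$.

The first part of the argument shows that $A_1$ already has a single center.

\begin{theorem}\label{thm:A1}
There are a constant $C$ and a random point $p\in Q$ such that, for every fixed $r>0$,
\[
\E\,|A_1\setminus B_r(p)|\le\bigl(C/r^2+o(1)\bigr)k .
\]
\end{theorem}

To prove this, we attach to a likely winner the vector $\xi$ of its displacements from its in-neighbors in $A_0$. It has order $\ell$ in-neighbors, and most of them are far from it. So two likely winners at distance $r$ have $\|\xi-\xi'\|^2=\Omega(\ell r^2)$. On the other hand, the mean of $\xi$, as a function of the positions of $A_0$, is a vector field on $Q^k$ that points inward at the boundary. The divergence theorem then leads to $\E\|\xi-\xi'\|^2=O(\ell)$.

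It follows quickly that $D_2$ is bounded in probability. The second part shows that a bounded diameter shrinks.

\begin{lemma}\label{lem:shrink}
For every fixed $\Delta>0$ there is a constant $K_\Delta\ge1$ such that, with high probability, for all $t\le\ln k$ with $D_t\le\Delta$,
\[
D_{t+1}\le\bigl(1-e^{-D_t^2/2}\bigr)D_t+K_\Delta\sqrt{\eps(D_t+\eps)} .
\]
\end{lemma}

Here one must deal with the dependence of $A_t$ on the edges. Reid and Vempala do so by arguing that no vertex fires twice. We observe instead that the edges into a vertex affect the process only through the set of times at which that vertex fires. Up to time $\ln k$ there are at most $k$ such sets, so a union bound covers them all.

\paragraph{Relation to Earlier Work.}
Two ideas come from~\cite{RV23}: a crowded region of $A_0$ bounds the first threshold from below (Lemma~\ref{lem:threshold}), and a winner must nearly maximize the expected input (Lemma~\ref{lem:nearmax}). We prove both in the form we need. We do without their cover by separated balls, their case analysis of balanced and imbalanced balls, and their elimination of competing balls. The refined normal approximation and the tail-ratio estimates that support those steps are not needed either.

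Comparing two independent samples through integration by parts in the environment is a standard method for Gaussian disordered systems; see~\cite{BC20} and the references there. The derivative~\eqref{eq:russo} is an instance of the Margulis--Russo formula~\cite{Rus81}. Prescribing the trajectory of one vertex is the starting point of the dynamic cavity method~\cite{KM11}. The proof of Lemma~\ref{lem:shrink} adapts two facts about the mean shift algorithm, its ascent property~\cite{CM02} and Cheng's diameter contraction~\cite{Che95}; see also~\cite{YT24}.

\section{Analysis of the $k$-cap process}\label{sec:proof}

We prove Theorem~\ref{thm:A1} in Section~\ref{sec:a1}, and Lemma~\ref{lem:shrink} and Theorem~\ref{thm:main} in Section~\ref{sec:at}.

\subsection{Characterization of $A_1$}\label{sec:a1}

Let $a=(a_1,\dots,a_k)$ list the points of $A_0$. It is uniform on $Q^k$, and we write $\E_a$ for expectation given $a$. The \emph{type} of a vertex is the pair $(y,S)$, where $y\in Q$ is its position and $S\subseteq[k]$ indexes its in-neighbors in $A_0$. For a function $h$ of types, $\int h$ means $\sum_S\int_Qh(y,S)\,dy$. Given $a$, the vertices outside $A_0$ have independent types with density $w/|Q|$, where
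\[
w(y,S)=\prod_{i\in S}g(y,a_i)\prod_{i\notin S}\bigl(1-g(y,a_i)\bigr).
\]

We set a cutoff that $2k$ of these vertices pass on average. Put
\[
W_j=\int_{|S|=j}w,\qquad z=\frac{2k|Q|}{n-k}=O(k^{-1/2}),\qquad
m=\max\Bigl\{j:\sum_{i\ge j}W_i\ge z\Bigr\}.
\]
For $0\le j\le k$, let $\theta_j$ be $(z-\sum_{i>j}W_i)/W_j$ truncated to $[0,1]$, and let $\theta_{-1}=0$. Then
\begin{equation}\label{eq:quota}
\theta_j=0\ \text{ for }j<m,\qquad \theta_j=1\ \text{ for }j>m,\qquad \int\theta_{|S|}w=z .
\end{equation}
Call a vertex $x$ \emph{eligible} if $U_0(x)<\theta_{F_0(x)}$. Eligible vertices outrank all others in the selection of $A_1$.

Given $a$, draw two types, independently of each other and of the rest of the process:
\[
(y,S)\ \text{ with density }\ \theta_{|S|}w/z,\qquad\quad
(y',S')\ \text{ with density }\ \mathbf 1_{\{|S'|=m\}}w/W_m .
\]
The first describes an eligible vertex and the second a vertex at the cutoff. For any type, define $\xi=\xi(y,S)\in(\mathbb R^d)^k$ by $\xi_i=y-a_i$ for $i\in S$ and $\xi_i=0$ otherwise. Write $\xi'=\xi(y',S')$. Note that $w\le e^{-\|\xi\|^2/2}$.

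The following inequality is the main step. The two lemmas after it bound its right side.

\begin{lemma}\label{lem:div}
$\ \frac12\,\E\|\xi-\xi'\|^2\le 2d\,\E|S|+\E\|\xi'\|^2-\E\|\xi\|^2$.
\end{lemma}

\begin{proof}
Consider the vector field $X(a)=\E_a\xi=z^{-1}\int\theta_{|S|}w\,\xi$ on $Q^k$. Each $W_j$ is smooth and positive on $Q^k$, so the $\theta_j$ and $X$ are Lipschitz. The block $X_i$ is a nonnegative combination of vectors $y-a_i$ with $y\in Q$. Hence $X$ never points outward at the boundary, and the divergence theorem gives $\E\dv X\le0$.

We compute the divergence at an interior point where all $\theta_j$ are differentiable. For $j\ne m$ we have $\nabla\theta_j=0$, because $\theta_j$ takes one of its extreme values $0$ and $1$. For $i\in S$,
\[
\nabla_{a_i}w(y,S)=w(y,S)\,(y-a_i)=-\nabla_{a_i}w(y,S\setminus\{i\}).
\]
Differentiating the last identity in~\eqref{eq:quota} therefore gives
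\begin{equation}\label{eq:russo}
W_m\nabla\theta_m=-\int(\theta_{|S|}-\theta_{|S|-1})\,w\,\xi=-z\,\E_a[\gamma\xi],
\qquad\text{where }\gamma=1-\frac{\theta_{|S|-1}}{\theta_{|S|}}\in[0,1].
\end{equation}
Also $\dv(w\xi)=(\|\xi\|^2-d|S|)\,w$. By the product rule,
\[
\dv X=\E_a\bigl[\|\xi\|^2-d|S|\bigr]+\frac{W_m}{z}\,\nabla\theta_m\cdot\E_a\xi'
=\E_a\bigl[\|\xi\|^2-d|S|-\gamma\,\xi\cdot\xi'\bigr].
\]
Thus $\E[\|\xi\|^2-\gamma\,\xi\cdot\xi']\le d\,\E|S|$. To finish, take expectations in
\[
\tfrac12\|\xi-\xi'\|^2\le\|\xi\|^2+\|\xi'\|^2-2\gamma\,\xi\cdot\xi' ,
\]
which holds for $\gamma=0$ and $\gamma=1$, and so for all $\gamma\in[0,1]$.
\end{proof}

Cut $Q$ into $N$ congruent cubes of diameter between $\sqrt L/4$ and $\sqrt L/2$. Each holds on average $\lambda=k/N=\Theta(L^{d/2})$ points of $A_0$. Let $m_0$ be the largest integer $j$ with $k\lambda^j/j!\ge e^\ell$. By Stirling's formula and the maximality of $m_0$,
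\begin{equation}\label{eq:m0}
m_0=(1+o(1))\ell,\qquad e^\ell\le\frac{k\lambda^{m_0}}{m_0!}\le e^\ell\,\frac{m_0+1}{\lambda}\le e^{2\ell}.
\end{equation}

\begin{lemma}\label{lem:threshold}
$\P(m<m_0)\le k^{-3}$.
\end{lemma}

\begin{proof}
A given cube holds exactly $m_0$ points of $A_0$ with probability $q=(1+o(1))e^{-\lambda}\lambda^{m_0}/m_0!$. By~\eqref{eq:m0}, $Nq\ge e^{\ell/2}$. By Lemma~\ref{lem:bins}(a), some cube holds at least $m_0$ points, except with probability $e^{-Nq}\le k^{-3}$. Any two points of that cube have $g\ge e^{-L/8}$, and its volume exceeds $1$. Integrating over it gives $\sum_{j\ge m_0}W_j\ge e^{-m_0L/8}=k^{-1/8+o(1)}\ge z$.
\end{proof}

Let $R=L^{1/4}$, and let $b=|\{i\in S:\|y-a_i\|\le R\}|$ count the nearby in-neighbors.

\begin{lemma}\label{lem:moments}
We have $\E|S|=O(\ell)$, $\ \E b=o(\ell)$, and $\E\|\xi'\|^2\le\E\|\xi\|^2+O(\ell)$.
\end{lemma}

\begin{proof}
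Let $v_j$ be the minimum of $\frac12\|\xi\|^2$ over types with $|S|=j$. It is nondecreasing in $j$. All three claims will come from an exponential moment of
\[
\Phi(y,S)=\bigl(\tfrac12\|\xi\|^2-v_{|S|}\bigr)+\tfrac12|S|+b\ln R-\|\xi\|^2/L .
\]

\emph{A lower bound on $W_j$.} Let $\Lambda\ge1$ be the largest number of points of $A_0$ in a unit ball. Lemma~\ref{lem:bins}(b), applied to cubes of side about $1$, gives $\E\Lambda=O(\ell)$. For $j\ge1$, let $(y_*,S_*)$ attain $v_j$. Then $y_*$ is the centroid of $\{a_i:i\in S_*\}$. So for $x$ in the set $I=Q\cap B_1(y_*)$,
\[
-\ln w(x,S_*)\le v_j+\frac j2+\sum_{i=1}^k\phi(x-a_i),\qquad\text{where }\phi(u)=-\ln\bigl(1-e^{-\|u\|^2/2}\bigr).
\]
The function $\phi$ is integrable on $\mathbb R^d$, and no point lies in more than $\Lambda$ of the translates $I-a_i$. Hence the integral of the sum over $I$ is at most $\Lambda\|\phi\|_1$. As $|I|=\Theta(1)$, Jensen's inequality on $I$ gives
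\begin{equation}\label{eq:W}
W_j\ge\exp(-v_j-j/2-C\Lambda).
\end{equation}

\emph{The mean of $\Phi$.} Suppose that $m\ge m_0$. The densities of both samples then vanish for $|S|<m_0$. Both are at most $e^{-\|\xi\|^2/2}/W_{|S|}$, since $\theta_jW_j\le z$. So by~\eqref{eq:W}, for either sample,
\[
\E_ae^{\Phi}\le e^{C\Lambda}Z,\qquad\text{where }Z=\int_{|S|\ge m_0}\prod_{i\in S}\psi(y-a_i),\quad
\psi(u)=e^{1-\|u\|^2/L}R^{\mathbf 1\{\|u\|\le R\}} .
\]
Here $\|\psi\|_1=O(L^{d/2}+R^{d+1})=O(\lambda)$. The $a_i$ are independent and uniform, so~\eqref{eq:m0} gives
\[
\E Z\le|Q|\sum_{j\ge m_0}\binom kj\Bigl(\frac{\|\psi\|_1}{|Q|}\Bigr)^j
\le|Q|\,\frac{(C\lambda)^{m_0}}{m_0!}\,e^{C\lambda}\le e^{O(\ell)} .
\]
When $m<m_0$, we use the bound $\Phi\le Ck^3$, valid because $\diam Q=O(k)$. By Jensen's inequality and Lemma~\ref{lem:threshold}, both samples satisfy
\begin{equation}\label{eq:Phi}
\E\Phi\le C\,\E\Lambda+\ln(1+\E Z)+C=O(\ell).
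\end{equation}

\emph{The three claims.} The first sample has density at most $e^{-\|\xi\|^2/2}/z$. Summing over $S$,
\[
\E e^{\|\xi\|^2/4}\le\frac1z\int_Q\E\prod_{i=1}^k\bigl(1+e^{-\|x-a_i\|^2/4}\bigr)\,dx\le\frac{|Q|}{z}\Bigl(1+\frac Ck\Bigr)^k=O(n).
\]
Hence $\E\|\xi\|^2/L=O(\ln k)/L=O(\ell)$. The other three terms of $\Phi$ are nonnegative, so~\eqref{eq:Phi} gives $\E|S|=O(\ell)$ and $\E b=O(\ell/\ln R)=o(\ell)$. Finally, $|S|\ge m$ implies $2v_m\le\|\xi\|^2$. So~\eqref{eq:Phi} for the second sample gives
\[
(1-2/L)\,\E\|\xi'\|^2\le2\,\E v_m+O(\ell)\le\E\|\xi\|^2+O(\ell).
\]
Dividing by $1-2/L$ changes the right side by $O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A1}]
Lemmas~\ref{lem:div} and~\ref{lem:moments} give $\E\|\xi-\xi'\|^2=O(\ell)$. By Lemmas~\ref{lem:threshold} and~\ref{lem:moments}, with high probability there are $|S|-b\ge\ell/2$ indices $i\in S$ with $\|y-a_i\|>R\ge r$. For each of them, $\xi_i-\xi_i'$ is either $y-y'$ or $y-a_i$. If also $\|y-y'\|>r$, then $\|\xi-\xi'\|^2\ge\ell r^2/2$. By Markov's inequality,
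\[
\P(\|y-y'\|>r)\le C/r^2+o(1).
\]

Take $p=y'$. The number of eligible vertices outside $A_0$ is binomial with mean $2k$. With high probability it is at least $k$, and then all of $A_1$ is eligible. The expected number of eligible vertices outside $A_0\cup B_r(p)$ is $2k\,\P(\|y-y'\|>r)$. A vertex of $A_0$ has expected input $O(1)$, so it is eligible with probability at most $O(1/m_0)+\P(m<m_0)=o(1)$. Adding these contributions proves the theorem.
\end{proof}

\subsection{Convergence of $A_t$}\label{sec:at}

For $x\in\mathbb R^d$, let
\[
f_t(x)=\frac1k\sum_{u\in A_t}g(x,u),\qquad M_t=\max_{x\in\mathbb R^d}f_t(x).
\]
We show that winners nearly maximize $f_t$, and then that near-maximizers are close together.

\begin{lemma}\label{lem:nearmax}
With high probability, for all $t\le\ln k$ and all $x\in A_{t+1}$,
\[
\sqrt{1-f_t(x)}\le\sqrt{1-M_t}+C\eps .
\]
\end{lemma}

\begin{proof}
Let $T=\lfloor\ln k\rfloor$, and condition on the positions, the labels and $A_0$. For a vertex $x$ and a set $J\subseteq\{1,\dots,T\}$, define a modified process starting from $A_0$ as follows. At times in $J$, it activates $x$ and the top $k-1$ vertices of $V\setminus\{x\}$. At other times, it activates the top $k$ vertices of $V\setminus\{x\}$.

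This process never looks at an edge into $x$. So, given its active set $A$ at time $t$, the number of missing edges from $A$ to $x$ is a sum of independent indicators with mean $\sum_{u\in A}(1-g(x,u))$. Apply Lemma~\ref{lem:sqrt} with $s=\sqrt{2\ln n}$ to every triple $(x,J,t)$. The total failure probability is at most $n2^T(T+1)\cdot2n^{-2}=o(1)$. When $J$ is the set of times at which $x$ really fires, the modified process agrees with the real one up to time $T$, by induction. Hence, with high probability,\footnote{Our definition includes loops, since $g(x,x)=1$. Omitting them adds at most $k^{-1/2}\le\eps$ to the bound in~\eqref{eq:conc} and affects nothing else.}
\begin{equation}\label{eq:conc}
\Bigl|\sqrt{1-F_t(x)/k}-\sqrt{1-f_t(x)}\Bigr|\le C\eps\qquad\text{for all }x\in V,\ t\le T.
\end{equation}

Next, cut $Q$ into congruent cubes of diameter between $\eps/2$ and $\eps$. There are $k^{O(1)}$ of them, and each holds on average $\Theta(n\eps^d/k)\ge4k$ vertices, because $\beta\ge2+d/2$. By Lemma~\ref{lem:sqrt}, with high probability each holds at least $k$.

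Let $x_*$ maximize $f_t$. The equation $\nabla f_t(x_*)=0$ makes $x_*$ a convex combination of $A_t$, so it lies in one of the cubes. Every second directional derivative of $f_t$ is at least $-1$, so $f_t\ge M_t-\eps^2/2$ on that cube. Since the cube holds at least $k$ vertices, any $x\in A_{t+1}$ has $F_t(x)\ge F_t(v)$ for some vertex $v$ in it. Now apply~\eqref{eq:conc} to $x$ and to $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Assume the conclusion of Lemma~\ref{lem:nearmax}. Write $D=D_t$ and $\eta=\sqrt{\eps(D+\eps)}=o(1)$. In this proof, constants may depend on $\Delta$.

Let $x\in A_{t+1}$. Evaluating $f_t$ at a point of $A_t$ shows that $M_t\ge e^{-D^2/2}\ge1-D^2/2$. Squaring the bound of Lemma~\ref{lem:nearmax} then gives $M_t-f_t(x)=O(\eta^2)$. Define probability weights on $A_t$ and their mean by
\[
\pi_u=\frac{g(x,u)}{kf_t(x)},\qquad \hat x=\sum_{u\in A_t}\pi_uu .
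\]
By Jensen's inequality,
\[
1+O(\eta^2)=\frac{M_t}{f_t(x)}\ge\frac{f_t(\hat x)}{f_t(x)}
=\sum_u\pi_u\,e^{(\|x-u\|^2-\|\hat x-u\|^2)/2}\ge e^{\|x-\hat x\|^2/2}.
\]
So $\|x-\hat x\|=O(\eta)$. In particular, $\|x-u\|\le D+O(\eta)$ for all $u\in A_t$. Since $f_t\le1$, every weight satisfies $\pi_u\ge\alpha/k$, where $\alpha=\max\{0,e^{-D^2/2}-C\eta\}$. Therefore
\[
\hat x\in\frac\alpha k\sum_{u\in A_t}u+(1-\alpha)\operatorname{conv}(A_t).
\]
The set on the right does not depend on $x$ and has diameter $(1-\alpha)D$. All of $A_{t+1}$ lies within $O(\eta)$ of it, so $D_{t+1}\le(1-e^{-D^2/2})D+O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta>0$. By Theorem~\ref{thm:A1} and Markov's inequality, there is a constant $r$ such that $B_r(p)$ contains half of $A_1$ with probability at least $1-\delta$. In that case $M_1\ge\kappa$, where $\kappa=\frac12e^{-r^2/2}$. Likewise, there is a constant $s$ with $e^{-s^2/2}\le\kappa/4$ such that $|A_1\setminus B_s(p)|\le\kappa k/4$ with probability at least $1-\delta$. In that case $f_1\le\kappa/2$ outside $B_{2s}(p)$.

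Assume these two events, the conclusion of Lemma~\ref{lem:nearmax}, and that of Lemma~\ref{lem:shrink} for $\Delta=4s$ and $\Delta=1/2$. On $A_2$ we have $f_1\ge\kappa-O(\eps)$, so $A_2\subseteq B_{2s}(p)$ and $D_2\le4s$. While $1/2\le D_t\le4s$, each step lowers the diameter by at least $\frac12e^{-8s^2}-o(1)$. So $D_{t_0}\le1/2$ at some time $t_0=O_\delta(1)$.

Put $\rho=8K_{1/2}^2\,\eps$, which does not depend on $\delta$, and $u_t=\max\{D_t,\rho\}$. As long as $u_t\le1/2$ and $t\le\ln k$, Lemma~\ref{lem:shrink} gives $D_{t+1}\le\frac12u_t^3+\frac12\sqrt{\rho u_t}$, and hence
\[
u_{t+1}\le\max\{u_t^3,\sqrt{\rho u_t}\}\le u_t .
\]
By induction, $u_{t_0+j}\le\max\{2^{-3^j},\sqrt\rho\}$. So $u_t\le\sqrt\rho$ after $\lceil\log_3\ln k\rceil$ further steps. From then on $u_{t+1}/\rho\le\sqrt{u_t/\rho}$. This ratio starts at most $\rho^{-1/2}\le k^{1/4}$, so it is at most $2$ after another $\lceil\log_2\ln k\rceil$ steps.

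Since $1/\ln3+1/\ln2<3$, we conclude that $D_t\le2\rho$ for all $3\ln\ln k\le t\le\ln k$, with probability at least $1-2\delta-o(1)$. This event does not involve $\delta$, so it has probability $1-o(1)$. In the original units, the diameter is at most $16K_{1/2}^2\,\sigma\sqrt{\ln k/k}$.
\end{proof}

\section{Conclusion and further questions}

\paragraph{Other initial sets.}
The randomness of $A_0$ is used only for Theorem~\ref{thm:A1}. A start with two equal, distant clusters would need a different source of symmetry breaking. Does Theorem~\ref{thm:main} hold for every $A_0$ chosen independently of the edges?

\paragraph{Longer times.}
The horizon $\ln k$ comes from counting the possible sets of firing times in Lemma~\ref{lem:nearmax}. It would be interesting to know for how long the entire active set keeps a radius of order $\sigma\sqrt{\ln k/k}$.

\section{Appendix}

\subsection{Probability Preliminaries}\label{sec:prelim}

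The first lemma is a form of the Chernoff bound. For binomial variables it goes back to Okamoto~\cite{Oka59}.

\begin{lemma}[Square-root Chernoff bound]\label{lem:sqrt}
If $Y$ is a sum of independent indicators with mean $\mu$, then $\P(|\sqrt Y-\sqrt\mu|>s)\le2e^{-s^2}$ for all $s>0$.
\end{lemma}

\begin{proof}
We may assume $\mu>0$. The Chernoff bound states that $\P(Y\ge u)$ for $u\ge\mu$, and $\P(Y\le u)$ for $0\le u\le\mu$, are at most $e^{-H}$, where $H=u\ln(u/\mu)-u+\mu$. Since $\ln(u/\mu)\ge2(1-\sqrt{\mu/u})$, we have $H\ge(\sqrt u-\sqrt\mu)^2$.
\end{proof}

\begin{lemma}[Balls in bins]\label{lem:bins}
Throw $k$ balls independently and uniformly into $N$ bins, and let $Y_1,\dots,Y_N$ be the loads.
\begin{enumerate}
\item[(a)] For every $j$, $\ \P(\max_iY_i<j)\le\prod_i\P(Y_i<j)$.
\item[(b)] If $N=\Theta(k)$, then $\E\max_iY_i=O(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the multinomial distribution is negatively associated~\cite{JP83}. For (b), a union bound gives $\P(\max_iY_i\ge j)\le N(k/N)^j/j!$. This is at most $1/k$ for $j=\lceil3\ell\rceil$, and the maximum never exceeds $k$.
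\end{proof}

\end{document}
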